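\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Fatou theorems without spectral restrictions in $\T^\infty$]{Fatou theorems without spectral restrictions in the infinite-dimensional polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

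\begin{abstract}
We consider radial limits of Poisson integrals on the infinite-dimensional polydisc when nothing is assumed about the Fourier spectrum. Along the curves $(r,r^2,r^3,\ldots)$ of Aleman, Olsen and Saksman, we prove a Fatou theorem for every function in $L\log\log L$. Along lacunary radii we obtain a weak type $(1,1)$ inequality and a Marcinkiewicz--Zygmund theorem for every finite measure. The maximal inequalities hold for all symmetric Markov semigroups, and in that generality $L\log\log L$ is optimal. We also construct a fixed approach, increasing in each coordinate, along which the Fatou theorem fails in every class $L\psi(L)$ with $\psi=o(\log\log)$, although it holds for all integrable pluriharmonic data. The unrestricted weak type $(1,1)$ inequality along the curves remains open; we show that it would imply the Stein--Str\"omberg conjecture.
\end{abstract}

\maketitle

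\section{Introduction}

This paper concerns the boundary values of Poisson integrals on the infinite-dimensional polydisc. The distinguished boundary $\T^\infty$ is a compact abelian group, whose function theory is tied to that of Dirichlet series by Bohr's correspondence. We write $\dif\theta$ for its Haar probability measure, $|E|$ for the measure of a set, and $\Z_0^\infty$ for the dual group of finitely supported integer sequences. Those with non-negative entries form $\N_0^\infty$. A finite complex Borel measure is called \emph{pluriharmonic} if its Fourier spectrum lies in $\N_0^\infty\cup(-\N_0^\infty)$.

For $\rho\in[0,1]^\infty$, let $P_\rho$ be convolution with the product of the Poisson measures of radii $\rho_j$, so that
\[
 \widehat{P_\rho\mu}(\nu)=\widehat\mu(\nu)\prod_j\rho_j^{|\nu_j|},\qquad \nu\in\Z_0^\infty .
\]
If $\rho\in\ell^1\cap[0,1)^\infty$, the kernel is continuous, and $P_\rho\mu(z)$ is the Poisson integral of $\mu$ at $(\rho_1z_1,\rho_2z_2,\ldots)$. We fix positive integers $m_j$ with $\sum_j r^{m_j}<\infty$ for all $r<1$, the main case being $m_j=j$, and put
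\[
 \mu_r=P_{(r^{m_1},r^{m_2},\ldots)}\mu,\qquad M\mu=\sup_{0<r<1}|\mu_r| .
\]
We also consider \emph{monotone approaches}. These are sequences $\rho^{(k)}\in\ell^1\cap[0,1)^\infty$ such that, for each $j$, the numbers $\rho^{(k)}_j$ are non-decreasing in $k$ and tend to $1$.

In finitely many variables, the Poisson integral of any measure tends radially almost everywhere to the density of its absolutely continuous part. This is a theorem of Marcinkiewicz and Zygmund, see \cite[Theorem 2.3.1]{Rudin}. In infinitely many variables, Aleman, Olsen and Saksman \cite[Theorems 1--3]{AOS} proved that $M$ is of weak type $(1,1)$ on pluriharmonic measures, together with the corresponding convergence theorems. Their Question~1 asks whether the spectral hypothesis is needed. Without it, Sun, Lu and Zu \cite{SLZ} obtained convergence in $L^p$, $p>1$, along every monotone approach. They use the martingale method of Rota \cite{Rota}, whose natural limit is $L\log L$.

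Our aim is to go below that limit. Theorem \ref{th:main} removes the spectral hypothesis for all functions in $L\log\log L$, and for all measures along lacunary radii. It also proves the full weak type inequality for measures that are pluriharmonic in each of $d$ groups of variables, with a constant of order $\log 2d$; the case $d=1$ is the inequality of \cite{AOS}. Theorem \ref{th:monotone} extends the latter inequality to every monotone approach.

Section \ref{se:examples} contains counterexamples. Theorem \ref{th:example} shows that for monotone approaches the spectral hypothesis cannot be removed, so that the theorem of \cite{SLZ} fails at $p=1$. Example \ref{ex:semigroup} shows that the double logarithm is optimal for general semigroups. We do not settle Question~1 of \cite{AOS} for $M$ itself on all of $L^1$. By Proposition \ref{pr:SS}, a positive answer would give a dimension-free weak type $(1,1)$ bound for the Hardy--Littlewood maximal operator over Euclidean balls.

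The letters $C,c$ denote positive absolute constants. In particular, they do not depend on $(m_j)$.

\section{Fatou theorems without spectral restrictions in $\T^\infty$}\label{se:fatou}

The method of \cite{AOS} replaces $r$ by a complex parameter and applies one-variable theory to the resulting function on the disc. That function is harmonic only under the spectral hypothesis. We use instead that
\[
 T_tf=f_{\e^{-t}},\qquad t>0,
\]
is a \emph{symmetric Markov semigroup}, that is, a strongly continuous semigroup of self-adjoint, positivity preserving operators on $L^2$ of a probability space, with $T_t1=1$. For every such semigroup, Rota's dilation and Doob's inequality give
\begin{equation}\label{eq:rota}
 \Big\|\sup_{t>0}|T_tf|\Big\|_p\le q\|f\|_p,\qquad 1<p<\infty,\quad \frac1p+\frac1q=1,
\end{equation}
see \cite{Rota} and \cite[Chapter IV]{Stein}. The same inequality holds for the operators $P_{\rho^{(k)}}$ of a monotone approach \cite{SLZ}. Ornstein \cite{Ornstein} showed that self-adjointness alone does not give pointwise convergence in $L^1$.

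The closest results below $L\log L$ that we know of concern the heat semigroup on $\R^n$. Spector and Stockdale \cite{SpSt} bounded its weak type $(1,1)$ constant by $C\log(1+n)$. Wang, Yu, Zhang, Zhang and Zhao \cite{WYZZZ} improved this to order $\log\log n$, and proved a dimension-free inequality in $L\log\log\log L$. These bounds are stronger than ours for Gaussian kernels, but they do not cover products of Poisson kernels.

Our argument is by duality. We split the set where the maximal function is large according to the time at which this happens. We then discard a small part of it, in such a way that the adjoint of the linearized operator becomes bounded. This is modelled on the selection argument of C\'ordoba and Fefferman \cite{CF}. Localization to a bounded range of scales goes back to Naor and Tao \cite{NT}, and both duality and localization are also used in \cite{WYZZZ}.

\begin{theorem}\label{th:main}
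Let $\dif\mu=f\,\dif\theta+\dif\sigma$ be a finite complex Borel measure on $\T^\infty$, with $\sigma$ singular, and let $\lambda>0$.

\smallskip
\noindent{\bf (i)}\quad One has
\begin{equation}\label{eq:loglog}
 \big|\{Mf>\lambda\}\big|\le C\int_{\T^\infty}\frac{|f|}{\lambda}\log\log\Big(\e^\e+\frac{|f|}{\lambda}\Big)\dif\theta .
\end{equation}
If $\int|f|\log\log(\e^\e+|f|)\,\dif\theta<\infty$, then $f_r\to f$ almost everywhere as $r\nearrow1$.

\smallskip
\noindent{\bf (ii)}\quad Suppose that $\mathcal R\subset(0,1)$ has at most $N$ points in each interval $[1-2^{-l},1-2^{-l-1})$, $l\ge0$. Then
\[
 \Big|\Big\{\sup_{r\in\mathcal R}|\mu_r|>\lambda\Big\}\Big|\le \frac{C\log(2N)}{\lambda}\|\mu\|_{\rm TV},
\]
and $\mu_r\to f$ almost everywhere as $r\nearrow1$ within $\mathcal R$.

\smallskip
\noindent{\bf (iii)}\quad Suppose that the indices $j$ can be divided into classes $J_1,\ldots,J_d$ so that no $\nu$ in the spectrum of $\mu$ has two entries of opposite signs in the same class. Then
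\[
 \big|\{M\mu>\lambda\}\big|\le \frac{C\log(2d)}{\lambda}\|\mu\|_{\rm TV},
\]
and $\mu_r\to f$ almost everywhere as $r\nearrow1$.
\end{theorem}

The proof rests on two lemmas, valid for any symmetric Markov semigroup. Put $I_l=[2^l,2^{l+1})$ for $l\in\Z$. We call a set of times \emph{$N$-sparse} if it has at most $N$ points in each $I_l$. A family of non-negative integrable functions $w_t$ is a \emph{supersolution} if $w_t\ge T_{t-s}w_s$ whenever $s<t$. We shall use the dual form of \eqref{eq:rota}: for disjoint sets $A_i$ and arbitrary times $s_i>0$,
\begin{equation}\label{eq:dual}
 \Big\|\sum_iT_{s_i}\1_{A_i}\Big\|_q\le q\,\Big|\bigcup_iA_i\Big|^{1/q},\qquad 1<q<\infty .
\end{equation}

\begin{lemma}\label{le:selection}
Let $R$ be a finite $N$-sparse set, let $E$ be the disjoint union of sets $E_t$, $t\in R$, and let $K\ge100\log(2N)$. There is a set $E'\subset E$ with $|E\setminus E'|\le145K^{-2}|E|$ such that every supersolution satisfies
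\begin{equation}\label{eq:selection}
 \sum_{t\in R}\int_{E_t\cap E'}w_t\le(K+1)\max_{t\in R}\int w_t .
\end{equation}
\end{lemma}

\begin{proof}
List $R$ as $t_1<\dots<t_n$ and put $Q_i=T_{t_{i+1}-t_i}$. Start from $E_n'=E_{t_n}$ and $g_n=\1_{E'_n}$, and define, going backwards,
\[
 E'_i=E_{t_i}\cap\{Q_ig_{i+1}\le K\},\qquad g_i=Q_ig_{i+1}+\1_{E'_i}.
\]
Let $E'=\bigcup_iE'_i$. By induction, $0\le g_i\le K+1$. The functions $\eta_1=w_{t_1}$ and $\eta_i=w_{t_i}-Q_{i-1}w_{t_{i-1}}$, $i\ge 2$, are non-negative, and their integrals add up to $\int w_{t_n}$. Summation by parts gives
\[
 \sum_i\int_{E'_i}w_{t_i}=\sum_i\int\eta_ig_i\le(K+1)\int w_{t_n},
\]
which proves \eqref{eq:selection}.

It remains to estimate the discarded set. It lies in $\bigcup_{t\in R}\{G_t>K\}$, where
\[
 G_t=\sum_{s\in R,\ s>t}T_{s-t}\1_{E_s}.
\]
Let $E^l$ be the union of the $E_s$ with $s\in I_l$. For $t\in R\cap I_k$, write $G_t=G'_t+G''_t$, where $G'_t$ contains the terms with $s<2^{k+3}$. Chebyshev's inequality and \eqref{eq:dual} with $q=K/(2\e)$ give
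\[
 |\{G'_t>K/2\}|\le\e^{-K/(2\e)}\big|E^k\cup E^{k+1}\cup E^{k+2}\big| .
\]
Summing over $t$ and using $K\ge100\log(2N)$, we obtain
\begin{equation}\label{eq:near}
 \Big|\Big\{\max_{t\in R}G'_t>K/2\Big\}\Big|\le3N\e^{-K/(2\e)}|E|\le K^{-2}|E| .
\end{equation}

For the remaining terms, put $h_l=\sum_{s\in R\cap I_l}T_{s-2^{l-1}}\1_{E_s}$ and $G_0=\sum_lT_{2^{l-1}}h_l=\sum_sT_s\1_{E_s}$. By \eqref{eq:dual}, $\|h_l\|_2^2\le4|E^l|$ and $\|G_0\|_2^2\le4|E|$. For $t\in R\cap I_k$,
\[
 G''_t=\sum_{l\ge k+3}T_{2^{l-1}-t}h_l\le G_0+D_k,\qquad
 D_k=\sum_{l\ge k+3}\int_{2^{l-1}-2^{k+1}}^{2^{l-1}}|\partial_uT_uh_l|\,\dif u .
\]
In the last integral $u\ge2^{l-2}$, and $\|\partial_uT_u\|_{2\to2}\le1/u$ by the spectral theorem. Hence $\|D_k\|_2\le\sum_{l\ge k+3}2^{k+3-l}\|h_l\|_2$, and Young's inequality for sequences yields
\[
 \sum_k\|D_k\|_2^2\le4\sum_l\|h_l\|_2^2\le16|E| .
\]
Thus $\|\max_tG''_t\|_2\le6|E|^{1/2}$, so that $|\{\max_tG''_t>K/2\}|\le144K^{-2}|E|$. Together with \eqref{eq:near}, this completes the proof.
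\end{proof}

The second lemma tells us how finely time must be sampled. It is a quantitative form of an estimate of Stein \cite[Chapter III]{Stein}, and the passage to complex times by interpolation is as in Cowling \cite{Cowling}. For $f\in L^2$ we use the version of $T_\tau f$ that is analytic in $\Re\tau>0$ at almost every point. On $\T^\infty$ this is simply the sum of the Fourier series.

\begin{lemma}\label{le:derivative}
Let $Df=\sup_{t>0}|t\,\partial_tT_tf|$. If $q\ge4$, $1/p+1/q=1$ and $f\in L^2$, then $\|Df\|_p\le Cq^2\|f\|_p$.
\end{lemma}

\begin{proof}
Write $M_\alpha f=\sup_{t>0}|T_{t\e^{\im\alpha}}f|$. The function $F(t)=T_{t\e^{\im\pi/4}}f-T_tf$ satisfies
\[
 \sup_{t>0}|F(t)|^2\le\int_0^\infty\big(|F(t)|^2+|tF'(t)|^2\big)\frac{\dif t}{t}.
\]
By the spectral theorem, the integral of the right-hand side over the underlying space is at most $C\|f\|_2^2$. In view of \eqref{eq:rota}, $M_{\pi/4}$ is bounded on $L^2$.

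Fix finitely many disjoint sets $A_i$ and times $t_i$, and consider the analytic family
\[
 S_\zeta f=\sum_i\1_{A_i}T_{t_i\exp(\im\pi\zeta/4)}f,\qquad0\le\Re\zeta\le1,
\]
which is uniformly bounded on $L^2$. On $\Re\zeta=1$ its $L^2$ norm is at most $C$. On $\Re\zeta=0$ the times are real, so by \eqref{eq:rota} its $L^{p_0}$ norm is at most the conjugate exponent $q_0$. Given $0\le\vartheta\le1/q$, choose $q_0$ so that $1/q=(1-\vartheta)/q_0+\vartheta/2$. Then $3\le q_0\le2q$, and Stein's interpolation theorem gives $\|S_\vartheta\|_{p\to p}\le Cq$. Taking the supremum over the $A_i$ and $t_i$, and using complex conjugation for negative angles, we find
\[
 \|M_\alpha f\|_p\le Cq\|f\|_p,\qquad|\alpha|\le\varepsilon:=\frac{\pi}{4q}.
\]
Finally, Cauchy's formula gives
\[
 t\,\partial_tT_tf=\frac1{2\pi\varepsilon}\int_0^{2\pi}\e^{-\im\beta}\,T_{t\exp(\varepsilon\e^{\im\beta})}f\,\dif\beta .
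\]
Hence $Df\le(2\pi\varepsilon)^{-1}\int_0^{2\pi}M_{\varepsilon\sin\beta}f\,\dif\beta$, and Minkowski's inequality applies.
\end{proof}

For $N\in\N$ and $t>0$, let $[t]_N$ be the largest number not exceeding $t$ in the $N$-sparse grid $\{2^l(1+i/N):l\in\Z,\ 0\le i<N\}$. Thus $1\le t/[t]_N\le1+1/N$.

\begin{proof}[Proof of Theorem \ref{th:main}]
(i)\quad We may assume that $f\ge0$ and $\lambda=1$, and that the supremum defining $Mf$ runs over a finite set of times. For $k\ge1$ let $q_k=2^{k+1}$, let $p_k$ be the conjugate exponent, and let $N_k=8^k$. Write $f=\sum_{k\ge1}\phi_k$, where
\[
 \phi_1=f\1_{\{f\le\e^{q_1}\}},\qquad \phi_k=f\1_{\{\e^{q_{k-1}}<f\le\e^{q_k}\}}\quad(k\ge2).
\]
Since $q_k(p_k-1)\le2$, and since $k\le C\log\log(\e^\e+f)$ wherever $\phi_k\ne0$,
\begin{equation}\label{eq:pieces}
 \|\phi_k\|_{p_k}^{p_k}\le\e^2\|\phi_k\|_1,\qquad\sum_kk\|\phi_k\|_1\le C\int f\log\log(\e^\e+f).
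\end{equation}
Let $B=\bigcup_k\{D\phi_k>2^{-k-1}N_k\}$. As $2^{k+1}q_k^2=8N_k$, Lemma \ref{le:derivative} gives
\[
 |B|\le\sum_k\Big(\frac{C2^{k+1}q_k^2}{N_k}\Big)^{p_k}\|\phi_k\|_{p_k}^{p_k}\le C\|f\|_1 .
\]

For $x$ in $E=\{Mf>1\}\setminus B$, choose measurably a time $t(x)$ with $T_{t(x)}f(x)>1$, and put $t_k(x)=[t(x)]_{N_k}$. Replacing $t(x)$ by $t_k(x)$ changes $T_{t(x)}\phi_k(x)$ by at most $D\phi_k(x)/N_k\le2^{-k-1}$. Therefore
\begin{equation}\label{eq:rounded}
 \sum_kT_{t_k(x)}\phi_k(x)>\frac12,\qquad x\in E .
\end{equation}
For each $k$, apply Lemma \ref{le:selection} to the partition of $E$ into the level sets of $t_k$, with $K_k=100\log(2N_k)$. Note that $200k\le K_k\le Ck$. Let $E^*$ be the intersection of the resulting subsets of $E$. Since $145\sum_kK_k^{-2}<1/2$, we have $|E^*|\ge|E|/2$. Integrating \eqref{eq:rounded} over $E^*$ and using \eqref{eq:selection} with $w_t=T_t\phi_k$, we get
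\[
 \frac{|E|}4\le\sum_k(K_k+1)\|\phi_k\|_1 .
\]
Now \eqref{eq:loglog} follows from \eqref{eq:pieces} and the bound for $|B|$.

If $f\in L\log\log L$ and $\lambda$ is fixed, there are trigonometric polynomials $g$ for which the right-hand side of \eqref{eq:loglog}, with $f-g$ in place of $f$, is arbitrarily small. To see this, truncate $f$ and then approximate in $L^2$. Since $g_r\to g$ uniformly, the convergence statement follows.

\smallskip
(ii) and (iii)\quad We treat these together. In case (ii) we keep the semigroup $T_t$ and let $R=\{\log(1/r):r\in\mathcal R\}$, which is $2N$-sparse. We then write $[t]=t$ for $t\in R$, and consider only such $t$.

In case (iii) we change the semigroup. Map $\T^d$ into $\T^\infty$ by setting $z_j=\zeta_a^{m_j}$ for $j\in J_a$. Let $T_t$ be convolution with the image of the Poisson measure of radii $(\e^{-t},\ldots,\e^{-t})$ on $\T^d$. This is a symmetric Markov semigroup with multiplier
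\[
 \exp\Big(-t\sum_{a=1}^d\Big|\sum_{j\in J_a}m_j\nu_j\Big|\Big),
\]
so the spectral hypothesis gives $T_t\mu=\mu_{\e^{-t}}$. The Poisson kernel of radius $\e^{-t}$ on $\T$ is the periodization of $2t/(t^2+x^2)$. For $s\le t$ it is therefore at most $t/s$ times the kernel of radius $\e^{-s}$. We put $[t]=[t]_d$, and let $R$ be the corresponding $d$-sparse grid.

In both cases $\mu_{\e^{-t}}=T_t\mu$, and $T_t\beta\le\e\,T_{[t]}\beta$ for positive measures $\beta$. Let $K=100\log(4N)$ in case (ii) and $K=100\log(2d)$ in case (iii). Fix a trigonometric polynomial $g$, and put $\beta=|f-g|\,\dif\theta+|\sigma|$. Let $u_t$ be the density of the absolutely continuous part of $T_t\beta$. Outside a null set,
\begin{equation}\label{eq:domination}
 |\mu_{\e^{-t}}-T_tg|\le\e\,u_{[t]}
\end{equation}
for all $t$ under consideration. In case (iii), this holds first for rational $t$, and then for all $t$ by continuity of the left-hand side.

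The family $u_t$ is a supersolution, because $T_{t-s}u_s$ is the density of a measure dominated by $T_t\beta$. Hence so is $w_t=\min(u_t,\lambda)$, and in particular $\int w_t$ is non-decreasing. Apply Lemma \ref{le:selection} to finite subsets of $R\cap(0,\delta]$, with sets $E_t$ on which $u_t>\lambda$. Since $145K^{-2}<1/2$, we obtain
\begin{equation}\label{eq:weak}
 \lambda\Big|\Big\{\sup_{t\in R,\ t\le\delta}u_t>\lambda\Big\}\Big|\le2(K+1)\int w_\delta\,\dif\theta .
\end{equation}
If $g=0$, the last integral is at most $\|\mu\|_{\rm TV}$. Letting $\delta\to\infty$ and using \eqref{eq:domination} proves both weak type inequalities.

For the convergence statements, let $\chi:\T^\infty\to[0,1]$ be continuous. Then
\[
 \int w_\delta\,\dif\theta\le\int T_\delta\chi\,\dif\beta+\lambda\int(1-\chi)\,\dif\theta,
\]
and $T_\delta\chi\to\chi$ uniformly as $\delta\to0$. Since $\sigma$ is singular, we may choose $\chi$ so that $\int\chi\,\dif|\sigma|$ and $\int(1-\chi)\,\dif\theta$ are both arbitrarily small. Thus $\lim_{\delta\to0}\int w_\delta\,\dif\theta\le\|f-g\|_1$. By \eqref{eq:domination} and \eqref{eq:weak},
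\[
 \Big|\Big\{\limsup_{t\to0}|\mu_{\e^{-t}}-f|>4\lambda\Big\}\Big|\le\frac{2K+3}{\lambda}\|f-g\|_1 ,
\]
and the right-hand side can be made arbitrarily small.
\end{proof}

Taking $m_1=\dots=m_d=1$ in part (iii), with each of the first $d$ indices in a different class, gives a quantitative form of the Marcinkiewicz--Zygmund theorem.

\begin{corollary}\label{co:finite}
The radial maximal operator $\mu\mapsto\sup_{0<r<1}|P_{(r,\ldots,r)}\mu|$ on $\T^d$ has weak type $(1,1)$ constant at most $C\log(2d)$.
\end{corollary}

\begin{remark}\label{re:general}
The proof of \eqref{eq:loglog} uses only Lemmas \ref{le:selection} and \ref{le:derivative}. The inequality therefore holds for $\sup_t|T_tf|$, the supremum being over rational $t$, for every symmetric Markov semigroup. Likewise, Lemma \ref{le:selection} shows that the maximal operator of any such semigroup over an $N$-sparse set of times has weak type $(1,1)$ constant at most $C\log(2N)$.
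\end{remark}

For pluriharmonic data the shape of the curve is immaterial. This is a short combination of the slicing argument of \cite{AOS} with the $L^p$ inequality of \cite{SLZ}.

\begin{theorem}\label{th:monotone}
Let $(\rho^{(k)})$ be a monotone approach. Every pluriharmonic measure $\mu$ satisfies
\[
 \Big|\Big\{\sup_k|P_{\rho^{(k)}}\mu|>\lambda\Big\}\Big|\le\frac{C}{\lambda}\|\mu\|_{\rm TV},\qquad\lambda>0 .
\]
If $f\in L^1(\T^\infty)$ is pluriharmonic, then $P_{\rho^{(k)}}f\to f$ almost everywhere.
\end{theorem}

\begin{proof}
Fej\'er means in finitely many variables do not enlarge the spectrum or the norm, and they approximate measures weak-$*$ and integrable functions in norm. So it suffices to prove the inequality for a polynomial $g=F+\overline G$, with $F,G$ analytic and $G(0)=0$. For fixed $z\in\T^\infty$, the function $\zeta\mapsto F(\zeta z)$ on $\T$ is the Riesz projection of $\zeta\mapsto g(\zeta z)$. Kolmogorov's inequality and Fubini's theorem show that $F$, and hence $G$, has weak $L^1$ norm at most $C\|g\|_1$. By subharmonicity in each variable, $|P_\rho F|\le(P_\rho|F|^{1/2})^2$, and similarly for $G$. Finally, $h\mapsto\sup_k|P_{\rho^{(k)}}h|$ is bounded on weak $L^2$, by the analogue of \eqref{eq:rota} and real interpolation. Apply this to $|F|^{1/2}$ and $|G|^{1/2}$.
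\end{proof}

\section{Examples and open questions}\label{se:examples}

The spectral hypothesis in Theorem \ref{th:monotone} is necessary. In fact, divergence occurs as soon as the integrability assumption of Theorem \ref{th:main}\,(i) is weakened by an unbounded factor.

\begin{theorem}\label{th:example}
There is a monotone approach $(\rho^{(k)})$ with the following property. Let $\psi:[0,\infty)\to[0,\infty)$ be non-decreasing, with $\psi(x)=o(\log\log x)$ as $x\to\infty$. Then there is a non-negative $f\in L^1(\T^\infty)$ such that $\int f\psi(f)\,\dif\theta<\infty$ and
\[
 \limsup_{k\to\infty}P_{\rho^{(k)}}f=\infty\qquad\text{almost everywhere.}
\]
\end{theorem}

The mechanism is due to Ornstein \cite{Ornstein}, and the self-improving induction below is patterned on Tao's version \cite{Tao} of his example. Portions of mass are released at different times, and each profits from what remains of the earlier ones. We first display this outside the polydisc, where a delay is easy to arrange. The example also shows that Remark \ref{re:general} is sharp.

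\begin{example}\label{ex:semigroup}
\emph{If $\psi$ is as in Theorem \ref{th:example}, the inequality
\begin{equation}\label{eq:false}
 \Big|\Big\{\sup_t|T_tf|>\lambda\Big\}\Big|\le C\int\frac{|f|}{\lambda}\psi\Big(\frac{|f|}{\lambda}\Big)
\end{equation}
cannot hold uniformly over all symmetric Markov semigroups.}

Let $n$ be large. Give the $i$th level of $\T\times\{0,\ldots,n\}$ the measure $bn^{-i}\dif y/(2\pi)$, where $y$ is the angle and $b\in[1/2,1]$ normalizes the total mass. Consider the process that jumps one level down at rate $n$ and one level up at rate $1$, whenever this is possible. On level $0$ the angle moves with the Poisson semigroup, and on the other levels it is frozen. This process is reversible.

Let $f(y,i)=n^i$ if $0<y\le1$ and $i=\lceil ny\rceil$, and $f=0$ otherwise. Then $\int f\le1$ and $f\le n^n$. By symmetry, $T_tf$ is the density at time $t$ of the process started from the density $f$. With probability at least $\e^{-2}$, the clock for upward jumps does not ring before time $2$. A particle starting at $(y,\lceil ny\rceil)$ then reaches level $0$ at a time $S$, whose mean is within $1/n$ of $y$ and whose variance is at most $1/n$. So $|S-y|\le3n^{-1/2}$ with probability at least $3/4$.

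Let $1/2\le x\le1$ and $|t-x|\le n^{-1/2}$. On the above event, and for $0<y\le x-8n^{-1/2}$, the remaining time $t-S$ lies between $(x-y)/2$ and $3(x-y)/2$. The corresponding Poisson kernel at $x-y$ is then at least $c/(x-y)$. Hence
\[
 T_tf(x,0)\ge c\int_0^{x-8n^{-1/2}}\frac{\dif y}{x-y}\ge c\log n .
\]
Thus \eqref{eq:false} would force $\psi(n^n)\ge c\log n$, which is false for large $n$.
\end{example}

On an abelian group no such waiting line is available, since the same convolution acts on all the mass. We replace it by a coordinate that is forgotten with probability one half.

\begin{proof}[Proof of Theorem \ref{th:example}]
\emph{Step 1: a finite model.} Let $G$ be a finite product of copies of $\{\pm1\}$, with its uniform probability measure. Write $\E_H$ for averaging over the cosets of a subgroup $H$. A \emph{chain} is a finite sequence of operators $Q_1,\ldots,Q_L$, each of the form $\E_H$ or $(I+\E_H)/2$, with $Q_L=\E_G$. Put $S^*f=\max_{0\le l\le L}Q_l\cdots Q_1f$.

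Suppose that we have a chain on $G$ and a function $f\ge0$ with $S^*f\ge1$ everywhere, whose mean $a\le1$ is a dyadic rational. We construct a new example with a smaller mean. Put
\[
 s_1=\frac a8,\qquad s_2=s_1\Big(1-\frac a4\Big),\qquad\gamma=2s_2a .
\]
Choose a group $B$ of the same kind, with subsets $A_1,A_2$ of measures $s_1,s_2$. On $G'=G\times(B\times G)\times(B\times G)$, with coordinates $(y_0,b_1,y_1,b_2,y_2)$, define
\[
 f'=f(y_0)\1_{A_1^c}(b_1)\1_{A_2^c}(b_2)+\gamma\varphi_1\varphi_2,\qquad
 \varphi_i=\frac{\1_{A_i}(b_i)f(y_i)}{s_ia}.
\]
Each $\varphi_i$ has mean $1$. The new chain consists of six stages.
\begin{enumerate}
\item Run the old chain in the variable $y_0$. This gives $S^*f'\ge1$ where $b_1\notin A_1$ and $b_2\notin A_2$. It leaves the first term of $f'$ as $a\1_{A_1^c}(b_1)\1_{A_2^c}(b_2)$.
\item Apply $(I+\E_H)/2$, where $H$ is the factor $(b_1,y_1)$. The first term is now at least $\frac a2(1-s_1)\1_{A_2^c}(b_2)$, and the second equals $\frac\gamma2(1+\varphi_1)\varphi_2$.
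\item Run the old chain in $y_2$. Since $\frac\gamma2\varphi_2=\1_{A_2}(b_2)f(y_2)$, this gives $S^*f'\ge1$ where $b_2\in A_2$.
\item Average over $(b_2,y_2)$. The first term is now at least $\frac a2(1-s_1)(1-s_2)\ge\frac a4$ everywhere. The second is at least $\frac\gamma2\varphi_1=(1-\frac a4)\1_{A_1}(b_1)f(y_1)$.
\item Run the old chain in $y_1$. This gives $S^*f'\ge\frac a4+(1-\frac a4)=1$ where $b_1\in A_1$.
\item Average over $G'$.
\end{enumerate}
So $S^*f'\ge1$ everywhere. The mean of $f'$ is the dyadic rational
\[
 a'=a(1-s_1)(1-s_2)+\gamma=a\Big(1-\frac{a^2}{32}+s_1s_2\Big),
\]
and therefore
\begin{equation}\label{eq:mean}
 a\Big(1-\frac{a^2}{32}\Big)\le a'\le a\Big(1-\frac{a^2}{64}\Big).
\end{equation}
Starting from the constant $f_0=1$ on $\{\pm1\}$, we obtain chains and functions $f_n$ with means $a_n$ and with $S^*f_n\ge1$. By \eqref{eq:mean}, $1/a_{k+1}\ge1/a_k+a_k/64$, whence
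\begin{equation}\label{eq:sum}
 na_n\le\sum_{k<n}a_k\le\frac{64}{a_n}.
\end{equation}
In particular, $a_n\to0$.

\smallskip
\emph{Step 2: the size of $f_n$.} In the construction above, let $h=\int(f/a)\log(f/a)$, and let $h'$ be the same quantity for $f'$. After normalization to mean $1$, the two terms of $f'$ have entropies
\[
 h-\log\big((1-s_1)(1-s_2)\big)\le h+1\quad\text{and}\quad2h-\log(s_1s_2)\le2h+\log(100/a^2).
\]
The second term carries the fraction $\gamma/a'\le a/2$ of the mass. Convexity of $x\log x$ gives $h'\le(1+a/2)h+4$. Since $h_0=0$, it follows from \eqref{eq:sum} that
\[
 h_n\le4n\exp\Big(\frac12\sum_{k<n}a_k\Big)\le C\e^{34/a_n}.
\]
Fix $v\in\N$. By Jensen's inequality for the probability density $f_n/a_n$,
\[
 \int f_n\log\log(\e^\e+vf_n)\le a_n\log\big(\log(\e^\e+v)+1+h_n\big)\le34+o(1)
\]
as $n\to\infty$. For each $\varepsilon>0$ there is a constant $C_\varepsilon$ with $\psi(x)\le C_\varepsilon+\varepsilon\log\log(\e^\e+x)$. Since $a_n\to0$, we conclude that
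\begin{equation}\label{eq:small}
 \lim_{n\to\infty}\int vf_n\big(1+\psi(vf_n)\big)=0\qquad\text{for every fixed }v .
\end{equation}

\smallskip
\emph{Step 3: passage to Poisson kernels.} We claim that, given $0\le\kappa<1$ and $\varepsilon>0$, there are a radius $r<1$ and a function $\omega:\T^d\to\{\pm1\}$ of mean zero, for some $d$, such that
\begin{equation}\label{eq:bit}
 \|P_{(r,\ldots,r)}\omega-\kappa\omega\|_2<\varepsilon .
\end{equation}
Take $\omega(z)=\prod_{j\le d}\operatorname{sgn}\Re z_j$. If $\kappa=0$, take $r=0$. Otherwise, note that $\langle P_{(\e^{-t},\ldots,\e^{-t})}\omega,\omega\rangle=k(t)^d$, where
\[
 k(t)=\frac8{\pi^2}\sum_{j\text{ odd},\ j>0}\frac{\e^{-jt}}{j^2},\qquad k(0)=1,\qquad k'(t)=-\frac4{\pi^2}\log\coth\frac t2 .
\]
Hence $1-k(t)\sim\frac4{\pi^2}t\log(1/t)$ as $t\to0$. Choose $t_d$ with $k(t_d)^d=\kappa$. Then $t_d\to0$ and $k(2t_d)^d\to\kappa^2$. For $r=\e^{-t_d}$, the square of the norm in \eqref{eq:bit} equals $k(2t_d)^d-\kappa^2$, which proves the claim.

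Now fix $n$, and let $G$ be the group that carries $f_n$. For $x\in G$, let $\tau_x$ be translation by $x$. A character that is non-trivial on a subgroup $H$ equals $-1$ on half of $H$. Consequently, the product over $x\in H$ of the operators
\[
 \frac{1+\kappa}2I+\frac{1-\kappa}2\tau_x
\]
equals $\E_H$ if $\kappa=0$, and $(I+\E_H)/2$ if $\kappa=2^{-2/|H|}$, where $|H|$ is the order of $H$. We may thus refine our chain to a sequence $U_1,\ldots,U_L$ of operators of this form, with parameters $x_i$ and $\kappa_i$. Since the chain ends with $\E_G$, the $x_i$ generate $G$.

Choose $r_i$ and $\omega_i$ as in \eqref{eq:bit} for $\kappa_i$, using disjoint groups of variables. Let $\Pi(z)$ be the product of those $x_i$ for which $\omega_i(z)=-1$. The map $\Pi$ carries Haar measure to the uniform measure on $G$, so $F_n=f_n\circ\Pi$ has the same distribution as $f_n$. For $0\le l\le L$, let $\rho(l)$ have the radius $r_i$ on the $i$th group of variables if $i\le l$, and the radius $1$ if $i>l$. For a character $\chi$ of $G$, we have
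\[
 \chi\circ\Pi=\prod_{i:\,\chi(x_i)=-1}\omega_i,\qquad
 U_l\cdots U_1\chi=\Big(\prod_{i\le l:\,\chi(x_i)=-1}\kappa_i\Big)\chi .
\]
Expanding $f_n$ in characters, we see from \eqref{eq:bit} that
\[
 \big\|P_{\rho(l)}F_n-(U_l\cdots U_1f_n)\circ\Pi\big\|_2
\]
is as small as we please, for all $l$, if $\varepsilon$ is small. This remains true if all the radii are multiplied by a number slightly less than $1$.

Reversing the order of the $\rho(l)$, we have obtained a function $F_n$ of finitely many variables and a finite, coordinatewise non-decreasing list of vectors of radii less than $1$. Along this list, the maximum of $P_\rho F_n$ is at least $1/2$ outside a set of measure at most $2^{-n}$.

\smallskip
\emph{Step 4: conclusion.} Place $F_1,F_2,\ldots$ on consecutive blocks of variables of $\T^\infty$. The approach is made up of stages. In stage $n$, the radii of the $n$th block run through the list from Step 3, and all later radii are $0$. All earlier radii equal a number in $(1-1/n,1)$ that exceeds every radius used in the previous stages. This is a monotone approach, and it does not depend on $\psi$. By the Borel--Cantelli lemma, at almost every point and for all large $n$, some $k$ in stage $n$ satisfies $P_{\rho^{(k)}}F_n\ge1/2$.

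Given $\psi$, use \eqref{eq:small} to choose $n(1)<n(2)<\cdots$ with
\[
 \int vF_{n(v)}\big(1+\psi(vF_{n(v)})\big)\,\dif\theta\le2^{-v},\qquad v\ge1,
\]
and let $f=\sup_vvF_{n(v)}$. Since $vF_{n(v)}\to0$ almost everywhere, the supremum is attained, and so $\int f(1+\psi(f))\,\dif\theta\le1$. As $P_\rho f\ge vP_\rho F_{n(v)}$ for all $v$, the theorem follows.
\end{proof}

In this construction some variables stay frozen while others move. That cannot happen along the curves $(r^{m_j})$, so Theorem \ref{th:example} does not answer Question~1 of \cite{AOS} as it was posed. The next observation shows what a positive answer would involve.

Stein and Str\"omberg \cite{StSt} asked whether the centred Hardy--Littlewood maximal operator over balls in $\R^n$ has a weak type $(1,1)$ constant bounded independently of $n$. By Theorem~B of the preprint \cite{WYZZZ}, this holds if and only if the maximal operator of the standard Ornstein--Uhlenbeck semigroup $(O_t)$ on infinite-dimensional Gaussian space is of weak type $(1,1)$.

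\begin{proposition}\label{pr:SS}
If $M$ is of weak type $(1,1)$ on $L^1(\T^\infty)$ for one sequence $(m_j)$, then so is the Ornstein--Uhlenbeck maximal operator. Hence, by \cite[Theorem B]{WYZZZ}, the question of Stein and Str\"omberg then has a positive answer.
\end{proposition}

\begin{proof}
Let $A$ be the weak type constant of $M$, and let $L$ be a common multiple of $m_1,\ldots,m_d$. The map $z\mapsto(z_j^{L/m_j})_{j\le d}$ preserves Haar measure and turns the radii $r^{m_j}$ into the common radius $r^L$. So the semigroup $T_t=P_{(\e^{-t},\ldots,\e^{-t})}$ on $\T^d$ has a maximal operator with weak type constant at most $A$, for every $d$.

Let $g$ be bounded and continuous on $\R^k$. Define $\Gamma_n:\T^{kn}\to\R^k$ by letting each component be $\sqrt{2/n}\sum\Re z_j$, summed over its own group of $n$ variables. Let $z$ be uniformly distributed, and obtain $z'$ from $z$ by the kernel of $T_t$. By the central limit theorem, $(\Gamma_n(z),\Gamma_n(z'))$ converges in law to a pair of standard Gaussian vectors with cross-covariance $\e^{-t}I$. Using this at the times $t$ and $2t$, we find
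\[
 \big\|T_t(g\circ\Gamma_n)-(O_tg)\circ\Gamma_n\big\|_2^2\longrightarrow\langle O_{2t}g,g\rangle-2\|O_tg\|_2^2+\|O_tg\|_2^2=0 .
\]
For any finite set of times, the weak type inequality with constant $A$ therefore passes to $\max_t|O_tg|$. Such functions $g$ are dense in Gaussian $L^1$, and the result follows.
\end{proof}

We close with the problems that our results leave open.

\begin{question}
Is $M$ of weak type $(1,1)$ on all of $L^1(\T^\infty)$? By Example \ref{ex:semigroup} and Theorem \ref{th:example}, a proof would have to use more than the semigroup property, and more than the monotonicity of the radii.
\end{question}

\begin{question}
Can the double logarithm in \eqref{eq:loglog} be replaced by a triple one, as for the heat semigroup in \cite{WYZZZ}?
\end{question}

\begin{question}
Does the Fatou theorem hold in $L\log\log L$ along every monotone approach? By Theorem \ref{th:example}, this would be optimal.
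\end{question}

\end{document}
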